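\documentclass{jltp}
\usepackage{amsmath}

\title{Lifetimes of Spin Domains in Trapped Leggett-Rice Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runninghead{}{Lifetimes of Spin Domains in Trapped Leggett-Rice Systems}
\begin{document}
\maketitle

\begin{abstract}
We determine how long a spin texture can survive in a harmonically trapped gas that obeys the Leggett equations, with spin-rotation parameter $\alpha$ and field inhomogeneity $g$. First, we prove that every state in a linear field, and every symmetric state in a quadratic field, relaxes within a time $C(1+g^{-2}+\alpha^{5/3}g^{-1/3})$, for all $\alpha$ and $g$. Second, for large $\alpha$, any fixed $\alpha g$ and a general field profile, we construct solutions of the nonlinear equations that stay close to a precessing domain structure throughout its decay. Their amplitude obeys one ordinary differential equation, whose two limits are bounded diffusion and the relaxation of thin walls. These solutions attain the bound up to a numerical factor.
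\end{abstract}

\section{INTRODUCTION}
Spin domains that outlive ordinary diffusion by a factor of thirty have been imaged in nondegenerate $^{87}$Rb,\cite{graham} and the motion of domain walls can now be controlled.\cite{farion} The domains are sustained by the precession of spin currents about the magnetization, described in the hydrodynamic regime by the Leggett-Rice (LR) equations.\cite{LR} Dmitriev and Fomin\cite{DF} found the precessing two-domain structure in Fermi liquids, and Ragan and Schwarz\cite{RS} connected it with the Castaing instability. Kuklov and Meyerovich\cite{KM} pointed out that it should also occur in trapped gases.

The closest earlier work is that of Ragan and Baggett\cite{RB} (RB). For a harmonic trap they found a decay rate $g^2$ by perturbation theory when $\alpha g\ll1$, and estimated a rate proportional to $g^{1/3}\alpha^{-5/3}$ for thin walls when $\alpha g\gg1$. They also located by simulation the parameters at which walls form after a $\pi/2$ pulse. Both rates are calculated on a particular quasi-stationary profile. To our knowledge it has not been shown that solutions follow such a profile for a whole lifetime, or that no other state lasts much longer.

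We address both questions here. The first part gives an upper bound on the lifetime that needs no small parameter and no assumed profile. The second gives a decay law for every value of $\alpha g$, with a proof that true solutions obey it. We then evaluate this law for small and large fields.

We use the model and units of RB. The transport coefficients are constant, length is measured in cloud widths, and time in longitudinal diffusion times. The LR equations are
\begin{equation}
\partial_t\vec m=gf(z)\,\hat z\times\vec m-\vec j\,',\qquad
\vec j-\alpha\,\vec m\times\vec j=-(\vec m'+z\vec m),
\end{equation}
where a prime denotes $\partial_z$, and $f=z$ or $z^2$ for a linear or quadratic field. We take $\alpha\ge0$ and $g>0$, since the signs can be changed by reflections in spin space. With $\rho=e^{-z^2/2}$, $\vec m=\rho u$ and $\vec j=\rho Y$,
\begin{equation}
\partial_tu=gf\,\hat z\times u-(\rho Y)'/\rho,\qquad u'=\alpha\rho\,u\times Y-Y.
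\label{LR}
\end{equation}

We write $(v,w)=\int\rho\,v\cdot w\,dz$, $\|v\|^2=(v,v)$ and $\langle v\rangle=(2\pi)^{-1/2}\int\rho v\,dz$. The spaces $L^2$ and $H^1$ carry the weight $\rho$. Solutions are continuous in time with values in $L^2$, and square integrable in time with values in $H^1$. We use the inequalities
\begin{equation}
\|v-\langle v\rangle\|\le\|v'\|,\quad
\|zv\|\le C\|v\|_{H^1},\quad
\rho|v|^2\le\|v\|(\|v'\|+\|v\|).
\label{ineq}
\end{equation}
The first is the Gaussian Poincar\'e inequality. The others follow from $\int|(\sqrt\rho\,v)'|^2dz=\|v'\|^2+\frac12\|v\|^2-\frac14\|zv\|^2$.

The physical condition $|u|\le1$ is preserved in time, as is seen by testing Eq.~(\ref{LR}) with $(|u|-1)_+u/|u|$. The mean $\langle u_z\rangle$ is conserved. Since $u'\cdot Y=-|Y|^2$, the squared distance from equilibrium satisfies
\begin{equation}
V=\|u-\langle u_z\rangle\hat z\|^2,\qquad dV/dt=-2\|Y\|^2.
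\label{V}
\end{equation}

\section{ARBITRARY STATES (ALL $\alpha$ AND $g$)}
{\bf Result 1.} {\it Let $f=z$, or let $f=z^2$ with $u$ even in $z$, as it is after a $\pi/2$ pulse. There is a numerical constant $C$ such that every solution with $|u|\le1$ satisfies
\begin{equation}
V(t)\le V(0)\,e^{1-t/T},\qquad T=C\left(1+g^{-2}+\alpha^{5/3}g^{-1/3}\right).
\label{bound}
\end{equation}
For $f=z^2$ without the symmetry, the same holds with $\alpha^{7/4}g^{-1/4}$ as the last term.}

\medskip
The reason is that $u_z$ can vary steeply at little cost only where the transverse polarization is large, and the field confines that polarization to a thin layer.

Because $V$ decreases, it suffices to show that $\int_{t_1}^{t_2}V\,dt\le(T/e)V_1$ for all $t_1<t_2$, where $V_1=V(t_1)$. Put $\beta=\max(1,\alpha)$ and $\kappa=\beta g$. Equations (\ref{LR}) and (\ref{V}) give
\begin{equation}
|u'|^2\le2\beta^2|Y|^2,\qquad \int_{t_1}^{t_2}\|Y\|^2dt\le V_1/2.
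\label{basic}
\end{equation}
Let $\eta(t)=\min(1,t-t_1,t_2-t)_+$. Inserting $\eta^2$ in the integral of $V$ changes it by at most $2V_1$.

We first treat the transverse part $w=u_x+iu_y$ at fixed frequency, as is done in the theory of enhanced dissipation.\cite{wei} Let $\tilde w$, $\tilde Y$ and $\tilde r$ be the Fourier transforms in time of $\eta w$, $\eta(Y_x+iY_y)$ and $w\,d\eta/dt$. Then
\begin{equation}
i(\Omega-gf)\tilde w=\tilde r-(\rho\tilde Y)'/\rho.
\label{FT}
\end{equation}
The quantity $N^2=\|\tilde Y\|^2+\|\tilde r\|^2+\beta^{-2}\|\tilde w'\|^2$ obeys $\int N^2d\Omega\le CV_1$ by Eq.~(\ref{basic}).

For $f=z$ let $d=|z-\Omega/g|$ and $\zeta=\varpi=1$. For $f=z^2$ let $z_1=\max(\Omega/g,0)^{1/2}$ and
\[
d=\big||z|-z_1\big|,\quad \zeta=\max\{\kappa^{-1/4},\min(z_1,1)\},\quad \varpi^2=\min(|z|,1).
\]
Set $\ell=\frac18(\kappa\zeta)^{-1/3}$. If $\kappa<1$, take instead $\zeta=1$ and $\ell=\frac18$. In every case $\ell\le\zeta/8$, and in the quadratic case $|gf-\Omega|\ge gd(|z|+z_1)$. Hence
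\begin{equation}
|gf-\Omega|\ge\tfrac18g\ell\max(\zeta,\varpi^2)\ \ {\rm for}\ d\ge\ell,\qquad
\varpi^2\le2\zeta\ \ {\rm for}\ d<\ell.
\label{geom}
\end{equation}

Multiply Eq.~(\ref{FT}) by $\rho\,\tilde w^*\,{\rm sgn}(gf-\Omega)\min(1,d/\ell)$ and integrate by parts. This gives
\begin{equation}
\int_{d\ge\ell}\rho\,|gf-\Omega|\,|\tilde w|^2dz\le\beta N^2+2N\|\tilde w\|/\ell.
\label{far}
\end{equation}
The set $d<\ell$ has length at most $4\ell\le\frac12$. By Eq.~(\ref{ineq}) it contributes at most $4\ell\beta N\|\tilde w\|+\frac12\|\tilde w\|^2$ to $\|\tilde w\|^2$. Adding the two regions,
\[
\|\tilde w\|^2\le CN^2\left[\beta^2\ell^2+\frac{\beta}{g\ell\zeta}+\frac1{(g\ell^2\zeta)^2}\right].
\]
For $\kappa<1$ the bracket is at most $Cg^{-2}$. For $\kappa\ge1$ each term is a constant times $\beta^2\ell^2$, and $\ell^2\le\kappa^{-1/2}$. A second use of Eqs.~(\ref{geom}) and (\ref{far}) then gives $\|\varpi\tilde w\|^2\le C\zeta\beta^2\ell^2N^2$, where $\zeta\ell^2\le\kappa^{-2/3}$. Integrating over $\Omega$, we obtain
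\begin{align}
\int\eta^2\|w\|^2dt&\le C\max(g^{-2},\beta^2\kappa^{-1/2})V_1,\label{w1}\\
\int\eta^2\|\varpi w\|^2dt&\le C\beta^2\kappa^{-2/3}V_1\qquad(\kappa\ge1).\label{w2}
\end{align}

It remains to bound $\Delta=\|u_z-\langle u_z\rangle\|$. If $\kappa<1$, Eqs.~(\ref{ineq}) and (\ref{basic}) give $\int\Delta^2dt\le\beta^2V_1\le g^{-2}V_1$. If $\kappa\ge1$, we split $u_z$ according to
\[
u_z'=-Y_z+\alpha\rho(u\times Y)_z,\qquad |(u\times Y)_z|\le|w||Y|.
\]
The first part contributes at most $\|Y\|$ to $\Delta$. We write the second as a superposition of unit steps at positions $x$, or of symmetric pairs of steps at $\pm x$ in the even case. After its mean is subtracted, each has norm at most $C\varpi(x)$. Therefore
\[
\Delta\le\|Y\|+C\alpha\|\varpi w\|\,\|Y\|.
\]
Multiply by $\eta^2\Delta$, use $\Delta\le V_1^{1/2}$ in the last term, and apply Eqs.~(\ref{basic}) and (\ref{w2}). The result is
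\[
\int\eta^2\Delta^2dt\le V_1+C\beta^2\kappa^{-1/3}V_1^{3/2}.
\]
Since $V=\|w\|^2+\Delta^2$ and $V_1\le\sqrt{2\pi}$, this proves Eq.~(\ref{bound}) with $\beta$ in place of $\alpha$. The two forms are equivalent, because $g^{-1/3}\le1+g^{-2}$. Without the symmetry we use single steps and Eq.~(\ref{w1}), which replaces $\kappa^{-1/3}$ by $\kappa^{-1/4}$.

\section{STRONG SPIN ROTATION ($\alpha\gg1$, $\alpha g$ FIXED)}
Now let $f$ be any smooth nonconstant profile with $|f|\le C(1+z^2)$ and polynomially bounded derivatives. This includes a Gaussian field. For $p>0$, minimize
\begin{equation}
\int\left(\tfrac12\theta'^2+p\rho f\cos\theta\right)dz\quad{\rm subject\ to}\quad\langle\cos\theta\rangle=0.
\label{energy}
\end{equation}
A minimizer exists by the direct method, and reflection puts its values in $[0,\pi]$. It satisfies the wall equation of Refs.~\onlinecite{DF,RB} with the density profile retained,
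\begin{equation}
\theta''+p\rho h\sin\theta=0,\qquad h=f-\omega,\qquad\theta'(\pm\infty)=0,
\label{wall}
\end{equation}
where $\omega$ is a Lagrange multiplier. If $\sigma=\sin\theta$ vanished at a finite point or at infinity, $\theta'$ would vanish there too, and $\theta$ would be identically $0$ or $\pi$. So $\sigma$ is bounded away from zero. The functional is convex in $\cos\theta$, strictly so up to additive constants. Hence the minimizer $\theta_p$ is unique.

The operators governing small deviations are
\[
L_2=-\rho^{-1}\partial_z^2-ph\cos\theta,\qquad L_3=L_2-W,\qquad W=\theta'^2/\rho.
\]
They are self-adjoint in $L^2$, with form domain $\int v'^2dz<\infty$. Functions in this domain grow at most like $|z|^{1/2}$, so the spectra are discrete. Equation (\ref{wall}) gives $(v,L_3v)=\int\sigma^2[(v/\sigma)']^2dz$. Thus $L_3\ge0$ with kernel spanned by $\sigma$, and $L_2>0$. By the implicit function theorem, $\theta_p$ and $\omega_p$ depend smoothly on $p$. We define
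\begin{equation}
\Gamma(p)=\frac1{\sqrt{2\pi}}\int\frac{\theta_p'^2}{\rho}\,dz.
\label{Gamma}
\end{equation}

{\bf Result 2.} {\it Fix $\kappa=\alpha g>0$, $A_0\in(0,1)$ and $\tau_1<\infty$. Let $A$ solve
\begin{equation}
A\frac{dA}{d\tau}=-\Gamma(\kappa A),\qquad A(0)=A_0,\qquad\tau=t/\alpha^2.
\label{law}
\end{equation}
For all sufficiently large $\alpha$, Eq.~(\ref{LR}) has a solution on $0\le\tau\le\tau_1$ with $|u|\le1$, $\langle u_z\rangle=0$ and
\begin{equation}
\|u-A(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta)\|\le C/\alpha.
\label{close}
\end{equation}
Here $\theta=\theta_{\kappa A}(z)$ and $d\phi/dt=g\omega_{\kappa A}+O(\alpha^{-2})$. If $f$ is even, so is $u$.}

\medskip
In this section and the next, constants may depend on $f$, $\kappa$, $A_0$ and $\tau_1$, but not on $\alpha$. The amplitude stays positive because $\Gamma=O(p^2)$ at small $p$ (Sec.~5). We follow the usual strategy\cite{gues} of building an approximate solution to high order and correcting it with a linear stability estimate.

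Put $\varepsilon=1/\alpha$, $s=\varepsilon t$ and $J=\alpha\vec j$, and let a dot denote $\partial_s$. In a frame rotating about $\hat z$ at a rate $\nu=\dot\phi$,
\begin{equation}
\dot u=(\kappa f-\nu)\hat z\times u-J'/\rho,\qquad u'=u\times J-\varepsilon J/\rho.
\label{scaled}
\end{equation}
For $\varepsilon=0$ and $p=\kappa A$ there is a static solution $u_0=A\hat e$, $J_0=-\theta'\hat y$, $\nu_0=\kappa\omega$, where $\hat e=(\sin\theta,0,\cos\theta)$. Linearization about it leads to
\begin{equation}
\kappa h\,\hat z\times v-Q'/\rho-\mu\,\hat z\times u_0={\cal F},\qquad
v'-u_0\times Q-v\times J_0={\cal G}.
\label{static}
\end{equation}
Let subscripts $1,2,3$ denote components along $\hat e$, $\partial_\theta\hat e$ and $\hat y$, and put $\varsigma=AQ_1-\theta'v_3$. Using Eq.~(\ref{wall}), these equations become
\begin{align}
&v_1'={\cal G}_1,\qquad AQ_2=v_3'-{\cal G}_3,\qquad AQ_3={\cal G}_2-v_2',\label{c0}\\
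&A{\cal F}_1=-(\varsigma'+\theta'{\cal G}_3)/\rho,\label{c1}\\
&A{\cal F}_2=L_3v_3+({\cal G}_3'-\theta'\varsigma)/\rho,\label{c2}\\
&A{\cal F}_3=-L_2v_2+ph\sigma v_1-\mu A^2\sigma-{\cal G}_2'/\rho.\label{c3}
\end{align}

Let ${\cal P}$ be the class of smooth functions of $(z,\tau)$ that, with all their derivatives, grow at most polynomially in $z$. Note that $\theta'\in\rho{\cal P}$. We expand $(u,J,\nu)=\sum\varepsilon^j(u_j,J_j,\nu_j)$, requiring $u_j\in{\cal P}$, $J_j\in\rho{\cal P}$ and $\langle u_{jz}\rangle=0$. Order $j\ge1$ is Eq.~(\ref{static}) for $(v,Q,\mu)=(u_j,J_j,\nu_j)$, with
\[
{\cal F}=\partial_\tau u_{j-1}+\sum_{0<i<j}\nu_i\,\hat z\times u_{j-i},\qquad
{\cal G}=\sum_{0<i<j}u_i\times J_{j-i}-J_{j-1}/\rho.
\]

We solve the component equations in turn. Equation (\ref{c0}) determines $v_1$ up to a constant $a_j(\tau)$. Equation (\ref{c1}) gives $\varsigma\in\rho{\cal P}$, provided that
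\begin{equation}
\int(A\rho{\cal F}_1+\theta'{\cal G}_3)\,dz=0.
\label{solv}
\end{equation}
Equation (\ref{c2}) is a Neumann problem for $v_3-\int_0^z{\cal G}_3$. On using Eq.~(\ref{c1}), its solvability condition becomes $(\sigma,{\cal F}_2)=(\cos\theta,{\cal F}_1)$. This says $\langle{\cal F}_z\rangle=0$, which holds by construction. We fix the solution by $(\sigma,v_3)=0$. Equation (\ref{c3}) is a Neumann problem for $v_2-\int_0^z{\cal G}_2$, solvable because $L_2>0$. Since $(\sigma,L_2^{-1}\sigma)>0$, we can choose $\mu$ so that $\langle v_z\rangle=0$. The solutions of both Neumann problems have derivatives in $\rho{\cal P}$, so $Q\in\rho{\cal P}$.

At $j=1$ we have ${\cal F}_1=dA/d\tau$ and ${\cal G}_3=\theta'/\rho$, so Eq.~(\ref{solv}) is exactly the decay law (\ref{law}). At order $j+1$ it is a first-order differential equation for $a_j$, the coefficient of the homogeneous solution $\partial_A(u_0,J_0,\nu_0)$. This equation is linear. Terms in $a_1^2$ do arise at second order, but only in ${\cal F}_3$, ${\cal G}_1$ and ${\cal G}_2$. The expansion therefore continues to all orders on $[0,\tau_1]$.

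We stop at order 20 and call the sum $(\bar u,\bar J,\bar\nu)$. It satisfies Eq.~(\ref{scaled}) with residuals $R_1,R_2\in\varepsilon^{21}{\cal P}$ added to the two right-hand sides.

\section{STABILITY OF THE DECAYING DOMAINS}
The equations linearized about this approximate solution are
\begin{equation}
\begin{split}
\dot v&=(\kappa f-\bar\nu)\hat z\times v-Q'/\rho+F,\\
v'&=\bar u\times Q+v\times\bar J-\varepsilon Q/\rho+G,
\end{split}
\label{lin}
\end{equation}
with $\langle v_z\rangle=\langle F_z\rangle=0$. Eliminating $Q$ gives a parabolic problem whose form is bounded on $H^1$, by Eq.~(\ref{ineq}), and coercive up to a multiple of $\|v\|^2$. It is therefore uniquely solvable.\cite{LM} Put $q=\|Q/\rho\|$ and $\Phi=\|F\|+\|G\|$. We will show that, on $0\le s\le\tau_1/\varepsilon$,
\begin{equation}
\sup_s\|v\|+\|q\|_{L^2_s}\le C\varepsilon^{-3}\left(\|v(0)\|+\|\Phi\|_{L^2_s}\right).
\label{est}
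\end{equation}
Spin waves on the wall do not conserve $\|v\|$, so a direct estimate would allow growth like $e^{C\alpha}$. We need a norm that they do conserve.

\medskip\noindent{\it The spin-wave norm.}
Let $\Pi$ be the projection orthogonal to $\sigma$, and set
\[
L=L_3+1-\Pi,\qquad U=\Pi W\Pi,\qquad M=L+U.
\]
Both $L$ and $M$ are strictly positive. They agree with $L_3$ and $\Pi L_2\Pi$ on the range of $\Pi$, and equal 1 on $\sigma$. Define the operator geometric means\cite{mean}
\[
P_2=\frac2\pi\int_0^\infty(M^{-1}+r^2L)^{-1}dr,\qquad
P_3=\frac2\pi\int_0^\infty(L^{-1}+r^2M)^{-1}dr.
\]
Since $L\le M\le CL$ and inversion reverses operator inequalities, $C^{-1}\le P_i\le C$. The same monotonicity shows that $P_i$ is Lipschitz in $p$, because $L$ and $M$ change by relative amounts $O(\delta p)$ as quadratic forms. We also have
\begin{equation}
LP_2=P_3M,\qquad \|L(P_i-1)\|\le C.
\label{P}
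\end{equation}
The first relation holds under the integral, where both sides equal $(M^{-1}L^{-1}+r^2)^{-1}$.

To prove the second, put $E_r=(1+r^2L^2)^{-1}$ and $X_r=M^{-1}(M^{-1}+r^2L)^{-1}$. The resolvent identity gives
\[
L(P_2-1)=\frac2\pi\int_0^\infty LE_rUX_r\,dr,\qquad X_r=E_r-r^2LE_rUX_r.
\]
Here $\|LE_r\|\le C\min(r^{-1},r^{-2})$, so $\|X_r-E_r\|\le C\min(r,1)$. Replacing $X_r$ by $E_r$ thus costs a bounded operator. Since $W\in\rho{\cal P}$, the operator $U$ is bounded on $L^2$ and on the form domain. By interpolation it is bounded on the domain of $L^{1/4}$. Hence
\[
\int_0^\infty|(v,LE_rUE_rw)|\,dr\le C\int_0^\infty\|L^{3/4}E_rv\|\,\|L^{1/4}E_rw\|\,dr\le C\|v\|\|w\|.
\]
The last step uses the Cauchy-Schwarz inequality with weights $r^{\pm1/2}$ and the spectral theorem. Exchanging $L$ and $M$ treats $P_3$.

Any $\varphi$ in the domain of $L$ has $\varphi'(\pm\infty)=0$. The dual form of the Poincar\'e inequality then gives $\|\varphi'/\rho\|\le\|\varphi''/\rho\|$, and so
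\begin{equation}
\sup|\varphi|+\|\varphi'/\rho\|\le C\|L\varphi\|.
\label{dom}
\end{equation}

\medskip\noindent{\it Removing the phase.}
Subtract $\chi(s)\,\hat z\times(\bar u,\bar J)$ from $(v,Q)$, with $\chi$ chosen so that $(\sigma,v_3)=0$. By rotational symmetry the remainder obeys Eq.~(\ref{lin}) with an extra term $-\mu\,\hat z\times\bar u$ in $\dot v$, where $\mu=\dot\chi$. The sources $F$ and $G$ change by $-\chi\,\hat z\times R_1$ and $-\chi\,\hat z\times R_2$.

We keep the same symbols for the remainder and its sources, and put $n=q+\|v\|$. Differentiating $(\sigma,v_3)=0$ gives $|\mu|\le C(n+\Phi)$. Equations (\ref{c0}-\ref{c3}) then hold with
\begin{equation}
\|{\cal F}_i-\dot v_i\|+\|{\cal G}\|\le C(\varepsilon n+\Phi).
\label{FG}
\end{equation}

\medskip\noindent{\it The magnitude of the polarization.}
Put $y=\bar u\cdot v$ and $\bar\varsigma=\bar u\cdot Q+\bar J\cdot v$. All cross products cancel in the equations for $y$:
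\begin{align*}
y'&=-\varepsilon\bar\varsigma/\rho+\bar u\cdot G+R_2\cdot v,\\
\rho\dot y&=-\bar\varsigma'-2\varepsilon\bar J\cdot Q/\rho+\bar J\cdot G+R_2\cdot Q+\rho(R_1\cdot v+\bar u\cdot F).
\end{align*}
Thus $a=\langle y\rangle/A$ satisfies $|\dot a|\le C(\varepsilon n+\Phi)$. Define
\[
Z=\int_{-\infty}^z\rho(y-\langle y\rangle)\,dz,\qquad [Z]^2=\int\rho^{-1/2}Z^2dz,\qquad{\cal Z}^2=[Z]^2+[Z']^2.
\]
Integrating the two equations, and using $\rho y'=Z''+zZ'$, we find
\begin{equation}
\dot Z=-\bar\varsigma+S=\varepsilon^{-1}(Z''+zZ')+\tilde S,
\label{Z}
\end{equation}
with $[S]\le C(\varepsilon n+\Phi)$ and $[\tilde S]\le C(\varepsilon n+\Phi/\varepsilon)$. Polynomial factors are harmless in this norm. Indeed, if $k\in{\cal P}$ and $w\in L^2$, the tail integrals of $\rho kw$ are at most $C\rho^{2/5}\|w\|$. For the same reason $[Z]\le C\|v\|$.

We call a term {\it small} if it is bounded by
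\begin{equation}
C\left[(\varepsilon\|v\|+{\cal Z})\,n+\Phi\,(n+\varepsilon^{-2}{\cal Z})\right],
\label{small}
\end{equation}
and write $\simeq$ for equality up to small terms. Integration by parts gives $\int\rho^{-1/2}Z(Z''+zZ')dz\le-{\cal Z}^2/4$. Therefore
\begin{equation}
\frac d{ds}\frac{[Z]^2}{2\varepsilon}\le-\frac{{\cal Z}^2}{4\varepsilon^2}+{\rm small}.
\label{Zest}
\end{equation}
We will also use the identity
\begin{equation}
A\rho(v_1-a)=Z'-\rho(\bar u-u_0)\cdot v.
\label{v1}
\end{equation}
Together with $\langle v_z\rangle=\langle\cos\theta\rangle=0$, it gives $(\sigma,v_2)=(\cos\theta,v_1-a)=O({\cal Z}+\varepsilon\|v\|)$.

\medskip\noindent{\it The energy estimate.}
Let $\psi=M^{-1}\Pi(ph\sigma)$ and $\xi=v_2-a\psi$, and set
\[
{\cal E}_0=\tfrac12\left[\|v_1\|^2+(\xi,P_2\xi)+(v_3,P_3v_3)\right].
\]
This is comparable to $\|v\|^2$. The functions $\varphi_2=P_2\xi-v_2$ and $\varphi_3=(P_3-1)v_3$ are orthogonal to $\sigma$, and $\|L\varphi_i\|\le C\|v\|$ by Eq.~(\ref{P}). The coefficients vary at a rate $O(\varepsilon)$, so
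\[
\dot{\cal E}_0\simeq\tfrac12\partial_s\|v\|^2+(\varphi_2,\dot v_2)+(\varphi_3,\dot v_3).
\]
Equation (\ref{lin}) gives
\[
\tfrac12\partial_s\|v\|^2\simeq-\varepsilon q^2+\int\theta'(Q_2v_1-Q_1v_2)\,dz.
\]
For the other two terms we use Eqs.~(\ref{c2}) and (\ref{c3}). The terms in ${\cal G}'$ are small after an integration by parts, by Eqs.~(\ref{dom}) and (\ref{FG}). Substituting $AQ_1=\varsigma+\theta'v_3$, we obtain
\begin{align*}
A\dot{\cal E}_0\simeq{}&-A\varepsilon q^2+A\int\theta'Q_2v_1\,dz+(ph\sigma\varphi_3,v_1)-\int\theta'\varsigma P_2\xi\,dz\\
&+\left\{(L\varphi_2,v_3)-(M\varphi_3,v_2)-(Uv_2,v_3)\right\}.
\end{align*}
The bound on $(\sigma,v_2)$ allowed us to replace $L_2$ by $M$ and $W$ by $U$.

By Eq.~(\ref{P}), $L(P_2-1)-(P_3-1)M=U$. The terms in braces that contain $v_2$ therefore cancel, and what remains is $-a(ph\sigma,v_3+\varphi_3)$. Equations (\ref{wall}) and (\ref{c0}) give
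\[
a(ph\sigma,v_3)=a\int\theta'v_3'\,dz\simeq aA\int\theta'Q_2\,dz.
\]
So the effect of the braces is to replace $v_1$ by $v_1-a$ in the first line. Both terms containing it are then small, by Eqs.~(\ref{dom}) and (\ref{v1}). In the remaining integral we may replace $\varsigma$ by $\bar\varsigma$. Equation (\ref{Z}) then gives
\[
\dot{\cal E}_0\simeq-\varepsilon q^2+A^{-1}\int\theta'\dot Z\,P_2\xi\,dz.
\]

The last integral is a time derivative up to small terms. To see this, put $b=P_2(\theta'Z/\rho)$. Equations (\ref{P}) and (\ref{dom}) give $\|b'\|+\|(1+z^2)b\|\le C{\cal Z}$. The equation of motion then gives $|(b,\dot\xi)|\le C{\cal Z}(n+\Phi)$, which is small. We therefore define
\[
{\cal E}={\cal E}_0-A^{-1}\int\theta'Z\,P_2\xi\,dz+\frac{[Z]^2}{2\varepsilon}.
\]
The middle term is at most $C[Z]\|v\|$, so $C^{-1}\|v\|^2\le{\cal E}\le C\varepsilon^{-1}\|v\|^2$ for small $\varepsilon$. Adding Eq.~(\ref{Zest}) and applying Young's inequality to Eq.~(\ref{small}), we find
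\begin{equation}
\dot{\cal E}\le-\tfrac12\varepsilon q^2+C\varepsilon{\cal E}+C\varepsilon^{-2}\Phi^2.
\end{equation}

The growth rate is $O(\varepsilon)$, so the Gronwall factor stays bounded for $s\le\tau_1/\varepsilon$. With $D=\|v(0)\|+\|\Phi\|_{L^2_s}$ we get $\sup\|v\|\le C\varepsilon^{-1}D$ and $\|n\|_{L^2_s}\le C\varepsilon^{-3/2}D$. Integrating $\mu$ gives $\sup|\chi-\chi(0)|\le C\varepsilon^{-2}D$. The extra sources are $O(\varepsilon^{21}\chi)$ and can be absorbed. Restoring the phase proves Eq.~(\ref{est}).

\medskip\noindent{\it The nonlinear solution.}
The pair $(\bar u+v,\bar J+Q)$ solves Eq.~(\ref{scaled}) with $\nu=\bar\nu$ exactly when Eq.~(\ref{lin}) holds with
\[
F=-R_1,\qquad G=-R_2+v\times Q.
\]
For initial data we take $\bar u(0)$, cut off $\bar u-u_0$ smoothly at $|z|\sim\varepsilon^{-\delta}$, and subtract the resulting mean $z$-component. For small fixed $\delta>0$ we then have $|u(0)|\le1$, and $v(0)$ is exponentially small in $L^2$ together with its derivatives. The second of Eqs.~(\ref{scaled}) fixes $Q(0)$. Solving it loses one power of $\varepsilon$, and differentiating loses another, so $\|\dot v(0)\|\le C\varepsilon^{19}$.

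Consider pairs with these initial values and $\langle v_z\rangle=0$, in the norm
\[
\|(v,Q)\|_X=\|v\|_{H^1_sH^1}+\|Q/\rho\|_{H^1_sL^2}+\sup_{s,z}|Q|.
\]
The time derivative of Eq.~(\ref{lin}) has the same form as Eq.~(\ref{lin}), with additional sources of norm $O(\varepsilon n)$. We apply Eq.~(\ref{est}) to both. The equations themselves bound $\|v'\|$ and $\|\dot v'\|$, and give $\sup|Q|\le\int|Q'|dz\le C(\|\dot v\|+\|v\|+\|F\|)$. Thus
\[
\|(v,Q)\|_X\le C\varepsilon^{-7}\left(\|v(0)\|+\|\dot v(0)\|+\|(F,G)\|_{H^1_sL^2}\right).
\]
By Eq.~(\ref{ineq}), $\sup\rho|v|$ is controlled by the $X$ norm. The product $v\times Q$ is therefore a bounded bilinear map from $X\times X$ to $H^1_sL^2$. Iteration of the linear problem is then a contraction on the ball of radius $\varepsilon^{10}$. Its fixed point satisfies Eq.~(\ref{close}), because $\|\bar u-u_0\|\le C\varepsilon$. Every step preserves evenness when $f$ is even. This proves Result 2.

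\section{SMALL FIELDS ($\alpha g\ll1$)}
The implicit function theorem also applies to Eq.~(\ref{wall}) at $p=0$, with $p\omega$ as the multiplier. It gives $\theta=\pi/2+p\theta_1+O(p^2)$, where
\[
\theta_1'=-\int_{-\infty}^z\rho\,(f-\langle f\rangle)\,dz,\qquad\langle\theta_1\rangle=0.
\]
The symmetry $p\to-p$, $\theta\to\pi-\theta$ makes $\Gamma$ even. Hence
\begin{equation}
\Gamma=p^2\langle(\theta_1'/\rho)^2\rangle+O(p^4).
\end{equation}
For $f=z$ and $f=z^2$ we have $\theta_1'=\rho$ and $\theta_1'=z\rho$, and in both cases $\Gamma\approx p^2$. Equation (\ref{law}) then gives $A\approx A_0e^{-g^2t}$, the bounded-diffusion result of RB.

In a linear field the next term follows from $\theta'=p\int_z^\infty x\rho\sin\theta\,dx$. Its coefficient is $-\langle z^2\theta_1^2\rangle$, and integration by parts gives $\langle z^2\theta_1^2\rangle=\langle\theta_1^2\rangle+\langle\rho^2\rangle$. Thus
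\begin{equation}
\Gamma=p^2-\left(\frac\pi6+\frac1{\sqrt3}\right)p^4+O(p^6).
\end{equation}
Spin rotation therefore slows the decay, and makes it nonexponential, before thin walls have formed.

\section{LARGE FIELDS ($\alpha g\gg1$)}
Let $h_*=z$ for the linear field. For the quadratic field let $h_*=z^2-z_0^2$, where ${\rm erf}(z_0/\sqrt2)=1/2$. In both cases $\langle{\rm sgn}\,h_*\rangle=0$. On the constraint set, the functional (\ref{energy}) differs by a constant from
\[
H=\int\left[\tfrac12\theta'^2+p\rho\,(|h_*|+h_*\cos\theta)\right]dz,
\]
whose two terms are nonnegative.

Near a zero $z_i$ of $h_*$, put $x=\pm(pc_i)^{1/3}(z-z_i)$ with $c_i=\rho(z_i)|f'(z_i)|$. To leading order, $H$ becomes $(pc_i)^{1/3}$ times the flat-wall functional $\int(\frac12\theta_x^2+|x|+x\cos\theta)\,dx$. By convexity this has a unique minimizer $\Theta$. Scaling shows that its minimum is $\frac34I$, where $I=\int\Theta_x^2dx$. The trial function $\cos\theta=-\tanh(x/x_0)$ has energy $1/x_0+\pi^2x_0^2/12$, so
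\[
I\le2(\pi^2/6)^{1/3}\approx2.36.
\]

Gluing together copies of $\Theta$, shifted by $O(p^{-2/3})$ to meet the constraint, gives $H\le\frac34I\sum_i(pc_i)^{1/3}(1+o(1))$. Lower semicontinuity on bounded $x$-intervals gives the opposite inequality. Hence the rescaled minimizers converge to $\Theta$, the integrals of $\theta_x^2$ converge, and only $o(p^{1/3})$ of the energy lies away from the walls. Passing to the limit in Eq.~(\ref{wall}) shows that $h\to h_*$.

The weight $1/\rho$ in Eq.~(\ref{Gamma}) requires a check of the tails. For $|z|\ge1$, the angle $\vartheta$ from the preferred pole obeys $\vartheta''=p\rho|h|\sin\vartheta$, so it decreases outward. The bound on $H$ makes $\vartheta\le\pi/2$ at $|z|=2$. Then $\vartheta''\ge cp\vartheta$ for $2\le|z|\le3$, and $\vartheta\le Ce^{-c\sqrt p}$ at $|z|=3$. Farther out, $|\vartheta'|\le Cpe^{-c\sqrt p}z^2\rho$, so the tails are negligible. For $f=z^k$ we conclude that
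\begin{equation}
\Gamma\sim\gamma_kp^{1/3},\qquad
\gamma_1=\frac I{\sqrt{2\pi}},\qquad
\frac{\gamma_2}{\gamma_1}=2(2z_0)^{1/3}e^{z_0^2/3}\approx2.57.
\label{gam}
\end{equation}
While the walls remain thin, Eq.~(\ref{law}) integrates to
\begin{equation}
A^{5/3}\approx A_0^{5/3}-\tfrac53\gamma_k\,g^{1/3}\alpha^{-5/3}\,t.
\end{equation}
This is the thin-wall rate of RB, which goes back to the helium theory,\cite{DF} with its normalization and amplitude dependence made explicit. When $\alpha gA$ falls to order unity, Eq.~(\ref{law}) carries the decay over into the exponential law of Sec.~5.

The two limits imply that $\Gamma\le C\min(p^2,p^{1/3})$ for all $p$. Taking $A_0=1/2$, the time for the amplitude to halve is
\[
\alpha^2\int_{1/4}^{1/2}\frac{A\,dA}{\Gamma(\alpha gA)}\ge c\left(g^{-2}+\alpha^{5/3}g^{-1/3}\right),
\]
with a numerical constant $c>0$. So for every value of $\alpha g$, the bound (\ref{bound}) is attained up to a constant factor as $\alpha\to\infty$. Its first term is attained by purely longitudinal states, which diffuse normally. No choice of initial state in a linear field, or of symmetric state in a quadratic field, can improve the scaling of the lifetime. In particular, for $\alpha g\ge1$, a lifetime much longer than the diffusion time requires $g\ll\alpha^5$.

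Result 2 concerns prepared initial states, and its error bound is not uniform in $\alpha g$. We have not shown that a $\pi/2$ pulse produces these states, although Result 1 does apply to pulses. By Eq.~(\ref{gam}), a quadratic field needs a value of $\alpha$ larger by $2.57^{3/5}\approx1.8$ to give the same thin-wall lifetime at the same $g$. This is close to the ratio of the formation thresholds, $\alpha\approx20$ and $10$, in the simulations of RB. The $^{87}$Rb experiments\cite{graham} use prepared domains in a linear field, which is the setting of Eq.~(\ref{law}). They lie near the collisionless crossover, however, so a quantitative test would require more strongly collisional clouds.

\end{document}
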